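\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\def\sinc{\operatorname{sinc}}
\def\supp{\operatorname{supp}}
\def\vect{\operatorname{span}}
\def\dist{\operatorname{dist}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\un{\mathbf{1}}
\def\d{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Sampling the heat flow]{Sampling the heat flow without Remez--Tur\'an inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal, and Romero that sums of $N$ prolate spheroidal wave functions, sparse sums of sinc translates, and Fourier polynomials are stably determined by samples of their heat flow on a sub-Nyquist lattice. The proof has two steps. One finite difference in time shows that the samples control $\widehat f$ with a weight that vanishes linearly at finitely many blind spots inside the band. An elementary pointwise bound then shows that $\widehat f$ cannot concentrate at these points. No Remez--Tur\'an inequality is needed, and the lower frame bound improves from exponentially small in $N$ to order $N^{-2}$. We also give a short proof that the gaps of an irregular sampling set are controlled by the square root of the condition number.
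\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a function in the Paley--Wiener space
\[
PW_c=\{f\in L^2(\R):\supp\widehat f\subseteq[-c,c]\},\qquad
\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}\d x,
\]
from samples of its evolution $f_t$, which is given by $\widehat{f_t}=\widehat\phi^{\,t}\widehat f$. The bandwidth $c>0$ is fixed, $\norm{\cdot}$ is the $L^2$ norm, and the kernel $\phi$ belongs to
\[
\Phi_c=\bigl\{\phi\in L^1(\R):\ \widehat\phi(0)=1,\ \kappa_\phi\le\widehat\phi\le1\text{ on }[-c,c]\text{ for some }\kappa_\phi>0\bigr\}.
\]
Given an integer $m\ge2$, we place sensors on a lattice that is $m$ times sparser than the Nyquist lattice, and set
\[
S(f)=\int_0^1\sum_{k\in\Z}\Bigl|f_t\Bigl(\frac{m\pi}{c}k\Bigr)\Bigr|^2\d t .
\]
The problem is to find classes $V\subseteq PW_c$ and explicit constants $A,B>0$ for which
\begin{equation}\label{frame}
A\norm{f}^2\le S(f)\le B\norm{f}^2,\qquad f\in V.
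\end{equation}

\subsection{Signal models for the heat flow}
The heat flow corresponds to $\widehat\phi(\xi)=e^{-\sigma^2\xi^2}$, $\sigma>0$. In this case Lu and Vetterli \cite{LV} found that \eqref{frame} fails for $V=PW_c$. One remedy is to use irregular sensor locations; the sets that work for all bandwidths are described, for a class of even kernels, by Ulanovskii and Zlotnikov \cite{UZ}. Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal, and Romero \cite{A} keep the lattice and restrict $f$ to one of the following models.

\medskip
\noindent{\bf Prolate spheroidal wave functions}. With $\psi_{n,c}$ as in Subsection \ref{pswf},
\begin{equation}\label{moda}
V_N=\vect\{\psi_{0,c},\dots,\psi_{N,c}\}.
\end{equation}

\noindent{\bf Sparse sinc translates}. With $\sinc x=(\sin x)/x$,
\begin{equation}\label{modb}
V_N=\Bigl\{\sum_{n=1}^Na_n\sinc c(\cdot-\lambda_n):\ a_n\in\C,\ \lambda_n\in\R\Bigr\}.
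\end{equation}

\noindent{\bf Fourier polynomials}. These are the combinations of derivatives of the sinc kernel,
\begin{equation}\label{modc}
V_N=\Bigl\{\sum_{n=0}^Na_n\frac{\mathrm d^n}{\mathrm dx^n}\sinc cx:\ a_n\in\C\Bigr\}.
\end{equation}

The main theorem of \cite{A} (Theorems 1.6 and 3.5 in the arXiv numbering, which we use throughout) asserts \eqref{frame} for all three models, with
\begin{equation}\label{old}
A=\frac{c\kappa_0(c)}{(\sigma c)^2+m}
\exp\Bigl(-\kappa_1(c)N-m^2\bigl(-\kappa_2(c)\ln\sigma+\kappa_3(c)\sigma^2+\ln m\bigr)\Bigr),
\end{equation}
where the $\kappa_j$ are positive and depend only on $c$. We prove it in a stronger form.

\begin{theorem}\label{main}
Let $\widehat\phi(\xi)=e^{-\sigma^2\xi^2}$ and let $m\ge2$ be an integer. Put $D_N=2(N+c+1)$ for the model \eqref{moda}, and $D_N=N+1$ for the models \eqref{modb} and \eqref{modc}. Then \eqref{frame} holds on $V=V_N$ with
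\begin{equation}\label{new}
A=\frac{c\,e^{-2\sigma^2c^2}}{128\pi\,m^5D_N^2}\Bigl(\frac{\sigma^2c^2}{m^3}\Bigr)^{2m-2},
\qquad B=\frac c\pi .
\end{equation}
In particular, it holds with $A$ as in \eqref{old}.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.6]{A} the upper bound is stated as $B=1$. This follows from \eqref{new} when $c\le\pi$. For $c>\pi$ it has to be replaced by $c/\pi$, which is also the value obtained in \cite[Theorem 2.8]{A}. Indeed, $f=\sinc(c\,\cdot)$ satisfies $\norm f^2=\pi/c$ and $f_t(0)\ge e^{-\sigma^2c^2}$, so no bound smaller than $c/\pi$ is valid for all $\sigma$.
\end{remark}

\subsection{Technical overview}
The only earlier proof that we know is the one in \cite{A}. It first estimates the least eigenvalue of an $m\times m$ Gram matrix by means of Riemann sums and Vandermonde determinants, and so recovers $\widehat f$ on a fixed portion of the band. It then extrapolates to the whole band. This step takes the Remez inequality for \eqref{modc}, Nazarov's form of the Tur\'an lemma \cite{Na} for \eqref{modb}, and, for \eqref{moda}, a new Remez inequality that rests on Legendre expansions, Bessel functions, and eigenvalue estimates for the sinc kernel.

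We avoid extrapolation altogether. The samples control $\widehat f$ at every frequency, with a weight comparable to the distance from
\[
Z=\{jc/m:\ j\in\Z,\ 0<|j|<m\}.
\]
These \emph{blind spots} lie strictly inside the band, where each model satisfies $|\widehat f(\xi)|^2\lesssim N\norm{\widehat f}^2$. Hence a neighborhood of $Z$ of width about $1/N$ carries at most half of the energy, and can be discarded. On the remaining set the weight is at least of order $1/N$.

The tools are classical. The periodization in Section \ref{away} is the one used in \cite{LV,ADK,A}. The finite difference is Lagrange interpolation, as in Gautschi's bound for inverse Vandermonde matrices \cite{Ga}; that bound has been applied to discrete-time dynamical sampling, see, e.g., \cite{HNTX}. The pointwise bound for \eqref{modb} and \eqref{modc} is the Nikolskii inequality of Borwein and Erd\'elyi \cite{BE}, whose short proof we include. For \eqref{moda} we use a Sobolev-type energy estimate. Our contribution is the observation that, once the weight is retained, these pointwise bounds are all that is needed.

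\subsection{Organization of the paper}
Section \ref{away} contains the weighted estimate, and Section \ref{fix} the pointwise bounds and the proof of Theorem \ref{main}. Apart from standard properties of the prolate functions, both sections are self-contained. The other two theorems announced in the introduction of \cite{A} are treated as well: recovery away from the blind spots in Subsection \ref{general}, and the bound on spatial gaps in Section \ref{gap}. Neither is used for Theorem \ref{main}. We do not reprove the Remez inequality for prolate functions, since it is no longer required.

\section{Recovery away from the blind spots}\label{away}

\subsection{Removing the aliases}
Let $I=[-c,c)$ and $h=2c/m$. For $\xi\in I$, write $\zeta\sim\xi$ if $\zeta\in I$, $\zeta\ne\xi$, and $\zeta-\xi\in h\Z$. Every $\xi\in I$ has exactly $m-1$ such \emph{aliases}. Set
\[
v=\widehat\phi^{\,1/m},\qquad
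w(\xi)=\prod_{\zeta\sim\xi}|v(\xi)-v(\zeta)|,\qquad
\tau=\int_0^{1/m}\kappa_\phi^{2t}\d t .
\]

\begin{prop}\label{weight}
For $\phi\in\Phi_c$ and $f\in PW_c$,
\[
\frac{2c\tau}{\pi^2m^24^m}\int_Iw(\xi)^2|\widehat f(\xi)|^2\d\xi\le S(f)\le\frac c\pi\norm f^2 .
\]
\end{prop}

\begin{proof}
Let $b(\cdot,t)$ be the $h$-periodization of $\widehat{f_t}$, so that for $\xi\in I$
\[
b(\xi,t)=\widehat\phi(\xi)^t\widehat f(\xi)+\sum_{\zeta\sim\xi}\widehat\phi(\zeta)^t\widehat f(\zeta).
\]
Fourier inversion gives $f_t(m\pi k/c)=\frac1{2\pi}\int_0^hb(\xi,t)e^{2\pi ik\xi/h}\d\xi$. As $I$ consists of $m$ periods, Parseval's identity yields
\begin{equation}\label{parseval}
S(f)=\frac{c}{2\pi^2m^2}\int_I\int_0^1|b(\xi,t)|^2\d t\d\xi .
\end{equation}
By Cauchy--Schwarz, $\int_I|b(\xi,t)|^2\d\xi\le m^2\norm{\widehat f}^2=2\pi m^2\norm f^2$. This is the upper bound.

For the lower bound, fix $\xi$ and consider
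\[
q(X)=\prod_{\zeta\sim\xi}\bigl(X-v(\zeta)\bigr)=\sum_{\ell=0}^{m-1}q_\ell X^\ell .
\]
Since $0<v\le1$, we have $\sum|q_\ell|\le2^{m-1}$. Advancing time by $1/m$ multiplies the term of $b$ with frequency $\zeta$ by $v(\zeta)$, and $q$ vanishes at $v(\zeta)$ for each alias. Thus
\[
\sum_{\ell=0}^{m-1}q_\ell\,b(\xi,t+\ell/m)=q(v(\xi))\,\widehat\phi(\xi)^t\widehat f(\xi).
\]
Applying Cauchy--Schwarz and integrating over $0\le t\le1/m$, we get
\[
\tau\,w(\xi)^2|\widehat f(\xi)|^2\le4^{m-1}\int_0^1|b(\xi,t)|^2\d t .
\]
It remains to insert this into \eqref{parseval}.
\end{proof}

\subsection{The weight for the Gaussian}
Let $d(\xi)=\dist(\xi,Z)$.

\begin{coro}\label{gauss}
Let $\widehat\phi(\xi)=e^{-\sigma^2\xi^2}$ and $s=\sigma^2c^2$. For every $f\in PW_c$,
\[
S(f)\ge\frac{2e^{-2s}}{\pi^2cm}\Bigl(\frac s{m^3}\Bigr)^{2m-2}\int_Id(\xi)^2|\widehat f(\xi)|^2\d\xi .
\]
\end{coro}

\begin{proof}
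If $\zeta\sim\xi$, then $z=(\xi-\zeta)/2$ belongs to $Z$ and $\xi^2-\zeta^2=4z(\xi-z)$. By the mean value theorem and $|z|\ge c/m$,
\[
|v(\xi)-v(\zeta)|\ge\frac{\sigma^2e^{-s/m}}m|\xi^2-\zeta^2|\ge\frac{4c\sigma^2e^{-s/m}}{m^2}|\xi-z| .
\]
The $m-1$ aliases give distinct points $z$, at mutual distances at least $c/m$. The one closest to $\xi$ satisfies $|\xi-z|\ge d(\xi)$, and all the others satisfy $|\xi-z|\ge c/(2m)$. Therefore
\[
w(\xi)\ge\Bigl(\frac{2se^{-s/m}}{m^3}\Bigr)^{m-1}\frac{2m}c\,d(\xi).
\]
With $\kappa_\phi=e^{-s}$ we have $\tau\ge e^{-2s/m}/m$, and Proposition \ref{weight} gives the claim.
\end{proof}

\subsection{Other kernels}\label{general}
Proposition \ref{weight} also contains the partial recovery theorem of \cite{A}.

\begin{coro}\label{partial}
Let $\phi\in\Phi_c$ and let $E\subseteq I$ be measurable. Suppose that $|\widehat\phi(\xi)-\widehat\phi(\zeta)|\ge\delta$ whenever $\xi\in E$ and $\zeta\sim\xi$. Then
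\[
S(f)\ge\frac{c\tau}{2\pi^2m^2}\Bigl(\frac\delta{2m}\Bigr)^{2m-2}\norm{\widehat f\un_E}^2,\qquad f\in PW_c .
\]
\end{coro}

\begin{proof}
Since $|x^m-y^m|\le m|x-y|$ on $[0,1]$, we have $w\ge(\delta/m)^{m-1}$ on $E$.
\end{proof}

\begin{remark}
In our notation, the constant in \cite[Theorem 2.8]{A} is $\frac{c\tau}{2e\pi^2}\delta^{m(m-1)}m^{-1-m^2}$. The one above is at least as large, because $\delta\le1$ and $4^{m-1}\le e\,m^{(m-1)^2}$.

Suppose next that $w>0$ almost everywhere, as happens when $\widehat\phi$ is even and strictly decreasing on $[0,c]$. For each $r>0$ there are then $\varepsilon>0$ and a compact set $E\subseteq\{w\ge\varepsilon\}$ with $|E|\ge2c-r$. By Proposition \ref{weight}, \eqref{frame} holds for all $f$ with $\supp\widehat f\subseteq E$. This is the conclusion of \cite[Theorem 1.5]{A}. Some hypothesis beyond $\phi\in\Phi_c$ is necessary for it: if $\widehat\phi=1$ on $I$, then $f_t=f$ for all $t$.
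\end{remark}

\section{Nikolskii inequalities and the blind spots}\label{fix}

All that we need to know about the signal models is the following estimate.

\begin{lemma}\label{nik}
Let $V_N$ be given by \eqref{moda}, \eqref{modb}, or \eqref{modc}, and let $D_N$ be as in Theorem \ref{main}. Then
\begin{equation}\label{eqnik}
(c-|\xi|)\,|\widehat f(\xi)|^2\le D_N\norm{\widehat f}^2,\qquad f\in V_N,\ |\xi|<c .
\end{equation}
\end{lemma}

We prove it in the next two subsections.

\subsection{Sinc translates and Fourier polynomials}
In these two cases the inequality is due to Borwein and Erd\'elyi \cite{BE}; see also \cite[Lemma 12.5]{Er}. On $(-c,c)$, the function $\widehat f$ agrees with an element $F$ of a translation-invariant space $W$ of entire functions, of dimension $n\le N+1$. Namely, $W$ is the span of the exponentials $e^{-i\lambda_j\xi}$ for \eqref{modb}, and the space of polynomials of degree at most $N$ for \eqref{modc}.

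Put $\delta=c-|\xi|$, and let $e_1,\dots,e_n$ be a basis of $W$ that is orthonormal in $L^2(0,\delta)$. Since $\int_0^\delta\sum|e_j|^2=n$, there is $x_0\in[0,\delta]$ with $\sum|e_j(x_0)|^2\le n/\delta$. By Cauchy--Schwarz,
\[
\delta\,|G(x_0)|^2\le n\int_0^\delta|G(x)|^2\d x,\qquad G\in W .
\]
Taking $G=F(\cdot+\xi-x_0)$ gives $\delta|F(\xi)|^2\le n\int_{\xi-\delta}^{\xi+\delta}|F|^2\le n\norm{\widehat f}^2$. \qed

\subsection{Prolate spheroidal wave functions}\label{pswf}
The functions $\psi_{n,c}$ are the bounded eigenfunctions on $(-1,1)$ of
\[
\mathcal L_cg=-\bigl((1-x^2)g'\bigr)'+c^2x^2g,
\]
ordered by increasing eigenvalue $\chi_n$. We use the following classical facts \cite{SP,ORX}. The $\psi_{n,c}$ are orthogonal in $L^2(-1,1)$ and extend to entire functions in $PW_c$. On $(-c,c)$, the transform $\widehat{\psi_{n,c}}(\xi)$ is a constant multiple of $\psi_{n,c}(\xi/c)$. Finally, $\chi_n\le n(n+1)+c^2$, by min-max comparison with the Legendre operator $\mathcal L_0$.

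Thus, for $f\in V_N$, the function $g(x)=\widehat f(cx)$ is a combination of $\psi_{0,c},\dots,\psi_{N,c}$ on $(-1,1)$. With norms and inner products taken in $L^2(-1,1)$, integration by parts gives
\[
\norm{\sqrt{1-x^2}\,g'}^2\le\langle\mathcal L_cg,g\rangle\le\chi_N\norm g^2\le\bigl(N+c+\tfrac12\bigr)^2\norm g^2 .
\]
As $1-x\le\sqrt{1-x^2}$ on $[0,1]$, it follows for $0\le y<1$ that
\begin{align*}
(1-y)|g(y)|^2&=-\int_y^1\bigl((1-x)|g(x)|^2\bigr)'\d x\\
&\le\norm g^2+2\norm g\,\norm{\sqrt{1-x^2}\,g'}\le2(N+c+1)\norm g^2 .
\end{align*}
Negative $y$ are handled by reflection. Since $\norm{\widehat f}^2=c\norm g^2$, this is \eqref{eqnik}. \qed

\subsection{The frame bounds}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is part of Proposition \ref{weight}. For the lower bound, let
\[
\rho=\frac c{16m^2D_N},\qquad U=\{\xi:\ d(\xi)<\rho\}.
\]
Then $|U|\le4m\rho$, and $c-|\xi|\ge c/m-\rho\ge c/(2m)$ on $U$. By Lemma \ref{nik},
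\[
\int_U|\widehat f|^2\le4m\rho\cdot\frac{2mD_N}c\norm{\widehat f}^2=\frac12\norm{\widehat f}^2 .
\]
Hence $\int_Id^2|\widehat f|^2\ge\frac12\rho^2\norm{\widehat f}^2=\pi\rho^2\norm f^2$, and Corollary \ref{gauss} gives \eqref{new}.

To compare with \eqref{old}, put $s=\sigma^2c^2$ and write the constant in \eqref{new} as
\[
\frac c{128\pi}\cdot D_N^{-2}\cdot m^{1-6m}\cdot s^{2m-2}e^{-2s}.
\]
We have $D_N\le C_0e^N$ with $C_0=2(1+c)$. Also $m^{1-6m}\ge4^{-7}m^{-m^2}$, where only $2\le m\le5$ needs checking. Finally, $se^{-2s}\le1$ and $c^2\ge\sigma^2e^{-\sigma^2/c^2}$, so that
\[
s^{2m-2}e^{-2s}\ge(se^{-2s})^{m^2}\ge\bigl(\sigma^4e^{-(2c^2+c^{-2})\sigma^2}\bigr)^{m^2}.
\]
Since $(\sigma c)^2+m\ge1$, the bound \eqref{old} follows with
\[
\kappa_0=\frac1{2^{21}\pi C_0^2},\qquad\kappa_1=2,\qquad\kappa_2=4,\qquad\kappa_3=2c^2+c^{-2}.\qedhere
\]
\end{proof}

\begin{remark}
For \eqref{modb} and \eqref{modc}, and for \eqref{moda} when $N\ge c$, we may take $C_0=4$. Then $\kappa_0$ and $\kappa_1$ are absolute constants, as in \cite[Remark 3.6]{A}.
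\end{remark}

\begin{remark}
For the model \eqref{modb}, the order $N^{-2}$ is optimal. Fix $c,\sigma,m$, and consider
\[
P(u)=\sum_{n=1}^N\sin\Bigl(\frac{\pi n}{N+1}\Bigr)e^{i\pi nu/(2c)}
\]
as an element of $L^2(-2c,2c)$. On this interval $|u|\le c|1-e^{i\pi u/(2c)}|$, so Parseval's identity gives $\norm{uP}\le\pi c\norm P/(N+1)$. Define $f\in V_N$ by $\widehat f(\xi)=P(\xi-h/2)-P(\xi+h/2)$ on $I$, and define $f^0$ in the same way from $P^0=P\un_{[-h/4,h/4]}$. Then $\norm{P-P^0}\le4\norm{uP}/h$. Consequently, $\norm{f-f^0}=O(\norm P/N)$, and $\norm{\widehat f}\ge\norm P$ for large $N$. The periodization associated with $f^0$ satisfies
\[
b(\tfrac h2+u,t)=P^0(u)\bigl(\widehat\phi(\tfrac h2+u)^t-\widehat\phi(\tfrac h2-u)^t\bigr)=O(|uP(u)|),\qquad|u|\le\tfrac h2 .
\]
By \eqref{parseval}, $S(f^0)=O(\norm P^2/N^2)$. Applying the upper bound in Proposition \ref{weight} to $f-f^0$, we conclude that $S(f)=O(N^{-2})\norm f^2$.
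\end{remark}

\section{Spatial gaps and condition numbers}\label{gap}

We turn to an arbitrary discrete set of sensors $\Lambda\subset\R$, with lower and upper Beurling densities $D^-(\Lambda)$ and $D^+(\Lambda)$. As in \cite{IP,GRUV,A}, we test the frame inequality on a function centered in a gap. We use its second moment in place of its pointwise decay, so that the points of $\Lambda$ need not be counted.

\begin{theorem}\label{gapthm}
Let $\phi\in\Phi_c$, with $\widehat\phi$ of class $C^1$ on $[-c,c]$, and let $M=\max_{[-c,c]}|\widehat\phi'/\widehat\phi|$. Suppose that, for some $A,B,L>0$,
\[
A\norm f^2\le S_\Lambda(f):=\int_0^L\sum_{\lambda\in\Lambda}|f_t(\lambda)|^2\d t\le B\norm f^2,\qquad f\in PW_c .
\]
Then $\Lambda$ meets every interval $[a-R,a+R]$ with
\[
R\ge R_0:=\sqrt{\frac BA}\Bigl(\frac\pi{2c}+LM\Bigr).
\]
Moreover, $D^-(\Lambda)\ge1/(2R_0)$ and $D^+(\Lambda)\le B/L$.
\end{theorem}

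\begin{proof}
Suppose that $\Lambda$ misses $[a-R,a+R]$. By translation, we may take $a=0$. Define $f,g,u\in PW_c$ by
\[
\widehat f(\xi)=\cos\frac{\pi\xi}{2c},\qquad\widehat g=\widehat f\,',\qquad\widehat u=\widehat f\,\widehat\phi'/\widehat\phi\qquad\text{on }(-c,c).
\]
Then $\norm g=\frac\pi{2c}\norm f$ and $\norm u\le M\norm f$. Since $\widehat f(\pm c)=0$, differentiating $\widehat\phi^{\,t}\widehat f$ gives $-ixf_t(x)=g_t(x)+tu_t(x)$. As $|\lambda|>R$ on $\Lambda$, the triangle inequality in $L^2(\Lambda\times[0,L])$ yields
\begin{align*}
R\sqrt A\,\norm f\le R\,S_\Lambda(f)^{1/2}&<S_\Lambda(g)^{1/2}+L\,S_\Lambda(u)^{1/2}\\
&\le\sqrt B\Bigl(\frac\pi{2c}+LM\Bigr)\norm f .
\end{align*}
Thus $R<R_0$. This proves the first claim and the bound on $D^-(\Lambda)$.

The upper density is handled by the usual averaging argument. Apply the upper frame bound to the translates $f(\cdot-a)$ of any $f\in PW_c$, and integrate over $|a-x|\le r+\rho$. This gives
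\[
\#\bigl(\Lambda\cap[x-r,x+r]\bigr)\int_0^L\int_{-\rho}^\rho|f_t(y)|^2\d y\d t\le2(r+\rho)B\norm f^2 .
\]
Letting $r\to\infty$ and then $\rho\to\infty$, we obtain $D^+(\Lambda)\int_0^L\norm{f_t}^2\d t\le B\norm f^2$. Now let $\supp\widehat f$ shrink to the origin, where $\widehat\phi=1$.
\end{proof}

\begin{remark}
Under the same hypotheses, \cite[Theorem 4.4]{A} gives a radius that grows linearly in $B/A$. For the heat flow with $L=1$ we have $M=2\sigma^2c$, and Theorem \ref{gapthm} yields the conclusions of \cite[Theorem 1.4]{A} with $K=\max(1,\pi/c+4\sigma^2c)$. This constant depends on $c$ and $\sigma$, as does the one provided by \cite[Theorem 4.4]{A}.
\end{remark}

\end{document}
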